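\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\spr}{\operatorname{sp}}

\title{On the maximum number of squares in a finite word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{square} is a word $uu$ with $u$ nonempty. We prove that the largest number of distinct squares in a word of length $n$ is $n-(\sqrt{19/6}+o(1))\sqrt n$, over every alphabet with at least two letters. The proof describes almost all the squares of any word that has $n-O(\sqrt n)$ of them.
\end{abstract}

\section{Introduction}

Repetitions are among the oldest subjects of combinatorics on words, and counting them is a basic step in the analysis of many string algorithms. The simplest counting question is the one asked by Fraenkel and Simpson~\cite{FS} in 1998: how many distinct squares can a word of length $n$ contain?

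They proved the upper bound $2n$ and conjectured the bound $n$. After successive improvements, notably by Ilie~\cite{Ilie} and by Deza, Franek and Thierry~\cite{DFT}, Brlek and Li~\cite{BL} proved the conjecture by means of independent circuits in Rauzy graphs. They later obtained $n-\Omega(\log n)$~\cite{BL2}; see also Tomita, Guo and I~\cite{TGI}. The same method gave the leading term for higher powers~\cite{LPR} and for circular words~\cite{Hamai}. In the other direction, the words of Fraenkel and Simpson have about $n-2.04\sqrt n$ squares, and those of Jonoska, Manea and Seki~\cite{JMS} have about $n-2.12\sqrt n$. Thus the distance from the maximum to $n$ was known to lie between the orders $\log n$ and $\sqrt n$. We determine it asymptotically.

\begin{theorem}\label{main}
Let $S(w)$ be the number of distinct nonempty squares in $w$. Then
\[
\max_{|w|=n}S(w)=n-\Bigl(\sqrt{19/6}+o(1)\Bigr)\sqrt n ,
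\]
whether the maximum is taken over binary words or over all words.
\end{theorem}

The value is reached by a word that begins like those of~\cite{JMS} and ends like those of~\cite{FS}. We do not obtain the exact maximum for each $n$.

The proof has three parts. We first write $|w|-S(w)$ as a sum of nonnegative terms attached to the circuits of~\cite{BL}. We then show that, when this sum is $O(\sqrt n)$, almost every square has a root made of one or two long runs of a short word (Theorem~\ref{structure}). Finally we count the squares of these two kinds.

The second part is the heart of the paper. It shows that a new circuit usually has two unbordered conjugates that nearly coincide, which is an approximate form of Pirillo's characterization of Christoffel words~\cite{Pirillo}. It uses two ideas from elsewhere: the choice of a lexicographic order at the end of a run, due to Bannai et al.~\cite{runs}, and Broder's min-wise hashing~\cite{Broder}.

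\section{Preliminaries}

We use the terminology of~\cite{Lothaire}. Let $v$ be a primitive word of length $p$. Its bi-infinite repetition is $v^\Z$, with letters $v_i$ and factors $v[i,j)=v_i\cdots v_{j-1}$. A \emph{repeat} of $v$ is a word that occurs in $v^\Z$ at two positions which are distinct modulo $p$. Its length is at most $p-2$.

A \emph{run} is a maximal periodic factor whose length is at least twice its least period $\pi$. Its \emph{root} is its prefix of length $\pi$, up to conjugacy. In $v^\Z$ we only consider runs with $\pi\le p/2$; they are finite.

The \emph{cut} $i$ is the boundary between the positions $i-1$ and $i$. It is \emph{unbordered} if the conjugate $v[i,i+p)$ has no border. Equivalently, $i$ is not the centre of a square of period at most $p/2$. Fix an order on the alphabet; together with its reverse, it gives \emph{the two orders}. For each of them the least conjugate of $v$ is unbordered, whether words are read from the left or from the right. The \emph{spread} $\spr(v)$ is the largest distance, modulo $p$, between two unbordered cuts.

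We recall three classical facts.

\begin{lemma}[Fine and Wilf; see \cite{Lothaire}]
A word of length at least $p+q$ with periods $p$ and $q$ has the period $\gcd(p,q)$.
\end{lemma}

\begin{lemma}[Critical factorization theorem; see \cite{Lothaire}]\label{cft}
A word $X$ with $|X|\ge2$ has an internal cut such that, in any extension of $X$, every square centred at this cut has a period at least equal to the least period of $X$.
\end{lemma}

\begin{lemma}[Morse and Hedlund \cite{MH}]\label{mh}
The word $v^\Z$ has at least $\min(p,m+1)$ factors of length $m$. Hence there are $O(\ell^2)$ pairs of positions modulo $p$ at which the same repeat of length $p-\ell$ begins.
\end{lemma}

The next lemma follows by shifting once by $p$ and twice by $\pi$.

\begin{lemma}\label{overlap}
Let $v^\Z$ have a factor of length $p+m$ with period $\pi$, and let $\delta=|p-2\pi|<m$. Then $\delta\ne0$, and the first $m$ letters of the factor have the period $\delta$. Up to conjugacy, $v$ is obtained from the square of the first $\pi$ letters by inserting or deleting $\delta$ letters in this periodic part.
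\end{lemma}

Throughout, $w$ is a word of length $n$ and $D=n-S(w)$. For $0\le k<n$, the \emph{Rauzy graph} $\Gamma_k$ has the factors of length $k$ as vertices. Each factor of length $k+1$ is an edge from its prefix to its suffix. The graph is weakly connected, so its rational cycle space $H_k$ has dimension $\chi_k=\#\text{edges}-\#\text{vertices}+1$. These dimensions telescope to $\sum_k\chi_k=n$.

For $h\in H_k$ and $|x|\le k+1$, let $\langle x,h\rangle$ be the total coefficient in $h$ of the edges beginning with $x$.

\section{Small circuits and their cost}

For a primitive word $v$, let $\mu(v)$ be the largest $m$ such that all the factors of length $m$ of $v^\Z$ occur in $w$. A \emph{class} is a primitive word $v$, up to conjugacy, with $\mu(v)\ge|v|$. When the class is called $v$, its length is called $p$.

For $k<\mu(v)$, one period of $v^\Z$ is a closed walk in $\Gamma_k$, and we also write $v$ for its vector in $H_k$. It is a \emph{small circuit} if $p\le k+1$. This happens for $L(v)=\mu(v)-p+1$ orders $k$, and we call $L(v)$ the \emph{lifetime} of $v$. Let $s(v)$ be the number of squares of $w$ whose primitive root is conjugate to $v$. The \emph{cost} of $v$ is $c(v)=L(v)-s(v)$.

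The next two lemmas are essentially those of~\cite{BL,BL2,Hamai}.

\begin{lemma}
The small circuits of $\Gamma_k$ are linearly independent.
\end{lemma}

\begin{proof}
An unbordered conjugate $x$ of $v$ occurs in $f^\Z$ for no other class $f$ with $|f|\le p$. Apply $\langle x,\cdot\rangle$ to a relation whose longest term is $v$. \qed
\end{proof}

\begin{lemma}\label{cost}
Every class satisfies $c(v)\ge1$ and $s(v)\le\mu(v)/2<p+c(v)$. If the positions modulo $p$ at which its squares begin do not form an interval, then $c(v)\ge2$.
\end{lemma}

\begin{proof}
This is clear if $s(v)=0$. Otherwise let $2j$ be the largest even exponent that occurs, and suppose that it occurs for $t$ conjugates. Then $s(v)=(j-1)p+t$. Let $g\le p-t$ be the largest number of consecutive conjugates for which it does not occur. Then $\mu(v)\ge 2jp-g\ge2s(v)$, and $c(v)\ge 1+(j-1)p+(p-t-g)$. The claims follow. \qed
\end{proof}

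The \emph{slack} $\sigma_k\ge0$ is $\chi_k$ minus the number of small circuits of $\Gamma_k$. Summing over $k$ gives
\begin{equation}\label{account}
D=\sum_k\sigma_k+\sum_v c(v).
\end{equation}
In particular there are at most $D$ classes. We shall often use the following remark. If $j$ cycles are independent modulo all but $j'$ of the small circuits of $\Gamma_k$, then $j\le\sigma_k+j'$.

\begin{lemma}\label{old}
Let $v$ be a class. If $v^\Z$ has a factor of length $m+\delta$ with period $\delta$, where $m\le p$, then $D\ge m/2-\delta$. If $v$ has a repeat of length at least $0.99p$, then $D\ge p/25$.
\end{lemma}

\begin{proof}
The primitive root $z$ of the period has $\mu(z)\ge m$, so Lemma~\ref{cost} gives the first claim. The repeat gives a factor of length at least $0.99p+\pi$ with a period $\pi\le p/2$. If $\pi\le0.45p$, apply the first claim. Otherwise Lemma~\ref{overlap} gives a factor of length at least $0.44p$ with a period at most $0.1p$, and we apply it to that factor. \qed
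\end{proof}

We now name the classes that will carry almost all the squares. Let $z$ be primitive of length $d$. A \emph{junction} over $z$ is a bi-infinite word $t\ne z^\Z$, up to shift, which has a left-infinite and a right-infinite run of root $z$. These runs overlap in $\kappa\le d-2$ letters, where a negative $\kappa$ denotes a gap.

A \emph{$j$-block} is a primitive word which, read cyclically, consists of $j$ runs of root $z$, any two consecutive ones being joined as in the same junction $t$. It has \emph{size} $K$ if $d+|\kappa|\le K$ and the lengths of its runs differ by at most $K$. The runs will always be much longer than $K$.

For a given junction, the possible lengths $\rho$ of the runs form one residue class modulo $d$. A run of length $\rho$ defines a $1$-block of length $\rho-\kappa$. A $2$-block is a pair of distinct $1$-blocks, its \emph{members}.

\begin{example}
The junction $\cdots aabaa\cdots$ has $d=1$ and $\kappa=-1$. Its $1$-blocks are the words $a^ib$, and $a^iba^{i+1}b$ is a $2$-block.
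\end{example}

\begin{lemma}\label{repeat}
Let $K\ge2\ell$. Among the classes with $p/K$ large enough that have a repeat of length $p-\ell$, all but $O(\ell^2D/K)$ are $1$-blocks or $2$-blocks of size $O(K)$.
\end{lemma}

\begin{proof}
The repeat gives a run of length at least $p-\ell+|u|$ with a root $u$, where $|u|\le p/2$. Hence $p-\ell\le\mu(u)\le2|u|+2c(u)$. If $|u|\le K$, then $v$ is a $1$-block. If $c(u)\le K$, then $p-2|u|\le3K$, and by Lemma~\ref{overlap} the word $u$ is a $1$-block and $v$ is a $2$-block.

Suppose that $|u|>K$ and $c(u)>K$. The run overlaps its translate by $p$ in a repeat of $u$ of length at least $|u|-\ell$. The two positions of this repeat determine $p$ modulo $|u|$, and together with $p$ they determine $v$. By Lemma~\ref{mh}, each $u$ accounts for $O(\ell^2(1+c(u)/|u|))=O(\ell^2c(u)/K)$ classes. Sum over $u$ using~\eqref{account}. \qed
\end{proof}

\section{Classes of small spread}

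Every $1$-block of bounded size has bounded spread, but so do other words, such as $a^iba^ibb$. We show that the other words are rare.

\begin{lemma}\label{narrow}
Let $\spr(v)\le r\le p/10^4$, and let $0$ be an unbordered cut. Then $v^\Z$ has a run $R=[\alpha,\beta)$, of root $z$ and period $\pi$, with $|\alpha|\le r$, $|\beta-p|\le r$ and the following properties.
\begin{enumerate}
\item For one of the two orders, the first $r+1$ letters of the least conjugate of $v$ do not form a factor of $z^\Z$.
\item Every unbordered cut of $z^\Z$ in $(\beta-\pi,\beta]$ is at least $p-r$. Every one in $[\alpha,\alpha+\pi)$ is at most $r$.
\item Let $\pi\nmid\delta$, and consider a factor of $R$ of length at least $2\delta$ with period $\delta$. If it starts at or before $p-r-\delta$, then the first letter to its right that breaks this period is in $R$. If it ends at or after $r+\delta$, the same holds on the left.
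\end{enumerate}
\end{lemma}

\begin{proof}
First consider any run $[\alpha,\beta)$, of root $z$ and period $\pi$. Choose the order in which $v_\beta<v_{\beta-\pi}$. Let the least conjugate of $z$ begin at $\gamma\in(\beta-\pi,\beta]$. The word $v[\gamma,\beta+1)$ is smaller than every factor of $z^\Z$ of the same length.

Let $i\in(\beta-\pi,\gamma]$ be an unbordered cut of $z^\Z$, and consider a square of $v^\Z$ centred at $i$. It cannot lie inside the run, since its period would be less than $\pi$. So its right half contains $v[\gamma,\beta+1)$, and its left half leaves the run too. We have proved:
\begin{equation}\label{star}
\text{every square centred at $i$ strictly contains the run.}
\end{equation}

Let $a<b$ be consecutive unbordered cuts of $v^\Z$ with $0\le a\le r$, $b\le p$ and $b-a\ge p-r$. Put $X=v[a,b)$. We claim that some run contains $X$.

The cut given by Lemma~\ref{cft} is the centre of a square of period at most $p/2$. So the least period of $X$ is at most $p/2$, and the claim is clear if it is at most $|X|/2$. Otherwise the square covers one end of $X$, by symmetry the left one. Hence there are runs with $\alpha\le a<\beta-\pi$. Take one that is maximal under inclusion among these. By~\eqref{star} its cut $\gamma>a$ is unbordered in $v^\Z$, so $\beta\ge\gamma\ge b$. This proves the claim.

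Let $R$ be maximal among the runs containing $X$. It contains no unbordered conjugate of $v$, so $b-p<\alpha\le a$ and $b\le\beta<a+p$. By~\eqref{star} and maximality, the cuts $i$ above are unbordered in $v^\Z$, hence at least $b$. Together with the symmetric argument, this gives (2). Since $\beta-\gamma<r$, it also gives (1).

For (3), let the factor start at $i$, and let $e$ be the first position to its right at which $z^\Z$ breaks the period $\delta$. Take the order in which $z_e>z_{e-\delta}$. The least conjugate of $z$ cannot begin in $[i+\delta,e]$, because the conjugate beginning $\delta$ positions earlier would be smaller. By (2) it begins somewhere in $[p-r,\beta]$. Hence $e<\beta$. The other case is symmetric. \qed
\end{proof}

\begin{lemma}\label{fewnarrow}
Let $r\le P/10^4$ and $\pi_0\le P$. The number of classes with $P\le p<2P$, $\spr(v)\le r$ and $\pi\ge\pi_0$ in Lemma~\ref{narrow} is
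\[
O\Bigl(\frac1{\pi_0}\Bigl(D+\sum_{P/2\le|f|<2P}\min(L(f),13r)\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
At the price of a constant factor, assume that $P\le p\le1.01P$ and that the same order serves in (1) for all the classes. Let the least conjugate of each class begin at $0$. For $0.9P\le k\le0.91P$, let $x_v$ be the edge $v[-10r,k+1-10r)$.

By (1), the word $v[0,r+1)$ can only occur at positions in $[-2r,r]$ modulo $p$. It follows that $x_v$ has no period $q\le k-12r$, since that word would recur at the multiples of $q$. For the same reason $y_v=v[0,k+1-10r)$ occurs only once in each period.

Thus a small circuit $f$ through $x_v$ has $|f|>k-12r$, and a given $f$ satisfies this for at most $\min(L(f),13r)$ orders. Moreover, if $x_v$ occurs in another of our classes $v'$, then $y_{v'}<y_v$ or $x_{v'}=x_v$. So classes with distinct edges $x_v$ are independent modulo the other small circuits. Averaging over $k$, we find an order at which the number of distinct edges $x_v$ is $O(1/P)$ times $D+\sum\min(L(f),13r)$.

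It remains to show that $x_v$ determines $v$ up to $O(P/\pi_0)$ choices. Let $T$ be the part of $x_v$ from position $r$ on. It has the period $\pi$ and length at least $0.89P$.

If $\pi\le0.4P$, then $\pi$ is the least period of $T$ by the theorem of Fine and Wilf. Suppose that two classes with the same edge have periods $0.4P<\pi<\pi'$ with $\delta=\pi'-\pi\le0.1P$. The first $0.38P$ letters of $T$ have the period $\delta$. By (3), the first position $e$ on the left that breaks this period lies in both runs. Then
\[
v_e=v_{e+\pi'}=v_{e+\delta},
\]
a contradiction. So $\pi$ has at most three values.

Fix $\pi$, and take two classes whose lengths differ modulo $\pi$. They align the factor $v[-10r,-r)$ with $z^\Z$ in two ways. By (2), the alignments differ by a shift $\delta\le2r$ with $\pi\nmid\delta$, so this factor has the period $\delta$. By (3), both alignments remain valid up to and including the first position $e$ that breaks this period. Comparing them gives $v_e=v_{e-\delta}$, a contradiction.

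So $p$ is determined modulo $\pi$. Finally $x_v$, $\pi$ and $p$ determine $v$. \qed
\end{proof}

\section{The appearance of a small circuit}

Fix integers $\Delta\ge1$ and $\ell\ge10\Delta$, and two orders $k<k'\le k+\Delta$ with $k\ge10^5\ell$. Extend $w$ on both sides by new, pairwise distinct letters, so that every occurrence has a left and a right neighbouring letter.

A small circuit of $\Gamma_{k'}$ is \emph{new} if its length exceeds $k+1$. For each class $v$, choose two unbordered conjugates $x_1,x_2$ whose cuts are at distance $\spr(v)$. Our aim is to compare $x_1$ and $x_2$ for a new circuit.

\paragraph{Labels.}
Let $|y|=k$ and $|j|\le\ell$. List the factors of $y$ of length $k-3\ell$ that begin at the positions $\ell+j,\dots,2\ell+j-1$. Number the copies of each factor $1,2,\dots$, to obtain a set of $\ell$ pairs. Put a uniformly random order on all possible pairs, and let $\phi_j(y)$ be the factor in the first pair of this set.

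The \emph{label} of $y$, or of a word beginning with $y$, is $\phi_0(y)$. In any text, $\phi_j(y)$ is the label found $j$ positions after an occurrence of $y$. We call $y$ \emph{stable} if $\phi_j(y)$ is constant for $|j|\le3\Delta$. Changing $j$ by one changes at most one pair, so $y$ is unstable with probability at most $12\Delta/\ell$.

A \emph{half circuit} is a small circuit $g$ of $\Gamma_k$ with $\bigl|2|g|-k\bigr|\le4\Delta$. We take the finest equivalence relation on labels in which all the vertices of each half circuit have equivalent labels.

\paragraph{Links.}
Let $y$ be a factor of length $m$. Join two occurrences of $y$ if they have the same left letter or the same right letter. Then add as few pairs as possible to connect all the occurrences. The added pairs are the \emph{links} of order $m$.

\begin{lemma}\label{links}
There are at most $D$ links in all.
\end{lemma}

\begin{proof}
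A link $(i,j)$ of order $m$ gives a cycle of $\Gamma_m$, read in $w$ between $i$ and $j$. For a component of the occurrences of $y$, take the flow entering $y$ by its left letters minus the flow leaving $y$ by its right letters. This functional vanishes on the small circuits $f$ with $\mu(f)\ge m+2$. On the cycle of a link, it records which end of the link lies in the component.

So the links of order $m$ are independent modulo those circuits. Their number is at most $\sigma_m+\#\{f:\mu(f)=m+1\}$. Sum over $m$ and use~\eqref{account}. \qed
\end{proof}

A small circuit $f$ of $\Gamma_k$ is \emph{dying} if $\mu(f)\le k'$. It is \emph{expensive} if $s(f)=0$, or if it is dying and $c(f)>\Delta$.

\begin{lemma}\label{gap}
Let $f$ be a dying circuit that is neither expensive nor a half circuit. The factors of length $k'+1$ of $f^\Z$ that do not occur in $w$ begin in one interval of at most $2\Delta$ positions modulo $|f|$.
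\end{lemma}

\begin{proof}
Put $q=|f|$ and $h=2q-k'$. Lemma~\ref{cost} gives $2q>k-2\Delta$, so $2q>k+4\Delta$ and $h>3\Delta$. The number of positions modulo $q$ at which no square of $f$ begins is $q-s(f)<h+2\Delta$. A missing factor begins at the last of $h$ consecutive such positions. Only one maximal interval of such positions can have length $h$ or more. \qed
\end{proof}

We now attach words of length $k$ to three kinds of objects:
\begin{itemize}
\item to a new circuit, the prefixes of $x_1$ and $x_2$;
\item to a circuit as in Lemma~\ref{gap}, the vertex at the start of its interval;
\item to a link of order $m\in[k,k')$, the suffix of its word.
\end{itemize}
An object is \emph{unstable} if one of its words is.

\begin{lemma}\label{split}
Let $E$ be the number of expensive circuits and unstable objects. For all but $2(\sigma_k+\sigma_{k'}+E)$ new circuits, the labels of $x_1$ and $x_2$ are equivalent.
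\end{lemma}

\begin{proof}
Let $N$ be the set of new circuits, and let $U$ consist of the words $x_1,x_2$ of the stable ones. Consider the vectors $(a_x)_{x\in U}$ such that $\sum a_x\langle x,\cdot\rangle=0$ on $H_{k'}$. The words of $U$ are unbordered and longer than $k+1$, so they occur on no small circuit outside $N$. These vectors therefore form a space of codimension at most $|N|+\sigma_{k'}$.

For such a vector, let $\psi(i)$ be the sum of $a_x$ over all occurrences of words $x\in U$ that begin before position $i$. Then $\psi(i)$ depends only on the factor of length $k'$ at $i$. Impose also $\psi(i)=\psi(j)$ for each unstable link $(i,j)$. Call the resulting space $A$.

\smallskip\noindent\emph{Step 1: $\psi$ is well defined where the label changes.}
Call a word $y$ of length $k$ a \emph{boundary} if $\phi_0(y)\ne\phi_1(y)$. By stability, no word of $U$ begins within distance $\Delta$ of an occurrence of a boundary.

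By descending induction on the order, any two occurrences of $y$ are connected by pairs $(i+e,j+e)$ with $0\le e\le m-k$. Here $(i,j)$ is either a link of order $m\in[k,k')$ or a pair of occurrences of one word of length $m=k'$. If $y$ is a boundary, such a link is unstable. In both cases
\[
\psi(i+e)=\psi(i)=\psi(j)=\psi(j+e).
\]
So $\psi$ has a single value $\psi(y)$ on the occurrences of a boundary $y$.

\smallskip\noindent\emph{Step 2: the relation splits.}
Let $B$ be an equivalence class of labels. For an edge of $\Gamma_k$ leaving a boundary $y$, put
\[
\omega=\psi(y)\bigl(\mathbf 1_B(\phi_0(y))-\mathbf 1_B(\phi_1(y))\bigr),
\]
and put $\omega=0$ on the other edges. Let $\Psi(i)$ be $\psi(i)$ if the label at $i$ is in $B$, and $0$ otherwise. At every position $i$, the sum of $a_x$ over the words $x\in U$ that begin at $i$ and have their label in $B$ equals $\Psi(i+1)-\Psi(i)+\omega$. Since $\Psi$ is a function on the vertices of $\Gamma_{k'}$, we get
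\begin{equation}\label{local}
\sum_{x\in U,\ \phi_0(x)\in B}a_x\langle x,h\rangle=\omega(\bar h)\qquad(h\in H_{k'}),
\end{equation}
where $\bar h\in H_k$ is obtained by taking prefixes.

Call a small circuit $f$ of $\Gamma_k$ \emph{good} if it is neither expensive nor unstable. We claim that $\omega(f)=0$. A half circuit never enters or leaves $B$. For any other good circuit, all the boundaries lie on one walk of $\Gamma_{k'}$ along $f^\Z$, by Lemma~\ref{gap} and stability. The function $\psi$ is constant on this walk, since no word of $U$ occurs in $f^\Z$. So the terms of $\omega(f)$ cancel.

\smallskip\noindent\emph{Step 3: counting dimensions.}
List $N$ by increasing length. Call $v\in N$ \emph{reducible} if there is $h_v$, equal to $v$ minus a combination of earlier new circuits, such that $\bar h_v$ is spanned by good circuits. The number of circuits that are not reducible is at most the codimension in $H_k$ of the span of the good circuits.

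Let $N_0$ be the set of stable reducible circuits. Form $U_0\subseteq U$ by taking, for each $v\in N_0$, both $x_1$ and $x_2$ if their labels are inequivalent, and only $x_1$ otherwise.

No nonzero vector of $A$ is supported on $U_0$. Indeed, take such a vector and a class $B$ meeting the labels of its support. Let $v$ be the earliest circuit having a word $x$ in the support with label in $B$. The words of later circuits do not occur in $h_v$, so~\eqref{local} with $h=h_v$ gives $a_x=0$.

Hence $|U_0|$ is at most $|N|+\sigma_{k'}$ plus the number of unstable links. The number of circuits with inequivalent labels is at most $|U_0|-|N_0|+|N\setminus N_0|$, and the bound follows. \qed
\end{proof}

\begin{proposition}\label{cases}
Let $\ell\ge10\Delta$. Apart from $O(D/\Delta+D\Delta/\ell)$ exceptions, every class with $L(v)\ge\Delta$ and $p\ge10^6\ell$ satisfies one of the following.
\begin{enumerate}
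\item[(a)] $\spr(v)\le20\ell$.
\item[(b)] $v$ has a repeat of length $p-4\ell$.
\item[(c)] $\spr(v)>20\ell$, and there are classes $g_1,g_2$ with $\bigl|2|g_i|-p\bigr|\le\ell$ and $L(g_i)\ge p/3$, such that $x_i$, shortened by $4\ell$ letters at both ends, occurs in $g_i^\Z$. Moreover, one of the following holds.
\begin{enumerate}
\item[(c1)] $g_1$ and $g_2$ are $1$-blocks of size $10\ell$ with the same junction.
\item[(c2)] $g_1=g_2=g$ has a repeat of length $|g|-18\ell$, and $v$ is one of $O(\ell^4)$ classes determined by $g$.
\item[(c3)] $g_1=g_2=g$, and $v$ is obtained cyclically from $gg$ by inserting or deleting $\delta\le\ell$ letters in a factor of period $\delta$. In $v^\Z$ this factor has length at least $\spr(v)-8\ell$.
\end{enumerate}
\end{enumerate}
If $\ell\ge D$, then (b) and (c) are impossible.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{split} to the consecutive orders of an arithmetic progression of difference $\Delta$, chosen at random. Each class in question is new for exactly one pair of orders.

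The slacks and the circuits with $s(f)=0$ contribute $O(D/\Delta)$ on average, by~\eqref{account}. The other expensive circuits number at most $D/\Delta$ in all. There are at most $3D$ objects in all, each unstable with probability $O(\Delta/\ell)$. So, apart from the stated exceptions, $x_1$ and $x_2$ have equivalent labels.

Suppose that (a) fails. If the labels are equal, they form a repeat and (b) holds. Otherwise they lie on half circuits $g_1$ and $g_2$, joined by a chain of half circuits in which consecutive ones share a label.

Two distinct half circuits that share a label have lengths differing by some $\delta$ with $0<\delta\le4\Delta$. The label has both lengths as periods. So each of the two circuits has a factor of period $\delta$ covering all but $5\ell$ of its letters, and is a $1$-block. The label shows their junction with long runs on both sides, so the junction is the same. Thus (c1) holds, unless the chain consists of a single circuit $g$.

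In that case the two shortened conjugates and their translates cover $v^\Z$. They overlap alternately in $p-\spr(v)-8\ell$ and $\spr(v)-8\ell$ letters. If the two copies of $g^\Z$ are in phase on one overlap, then $v^\Z$ has a factor of length at least $p+\spr(v)-8\ell$ with period $|g|$, and Lemma~\ref{overlap} gives (c3). Otherwise both overlaps are repeats of $g$. This forces $\spr(v)>p/2-9\ell$, so both have length at least $|g|-18\ell$. Their positions in $g$ determine $v$, and Lemma~\ref{mh} gives (c2).

In each of the cases (b), (c1), (c2) and (c3), Lemma~\ref{old} gives $D>\ell$. \qed
\end{proof}

\section{Reduction to blocks}

From now on $n\to\infty$ and $D=O(\sqrt n)$.

\begin{lemma}\label{long}
For small fixed $\tau>0$, the classes with $p>\sqrt n/\tau$ have $O(\sqrt\tau\,n)+o(n)$ squares in all.
\end{lemma}

\begin{proof}
Let $\eta>0$ be a small constant, and let $P$ range over the powers of two with $\ell=\lfloor\eta P\rfloor\ge D+\sqrt n$. Among the classes with $P\le p<2P$, let $m(P)$ count those with $\spr(v)\le20\ell$, and let $N_P(j)$ count those with $L(v)\ge j$. Proposition~\ref{cases}, with $\Delta=\min(j,\lfloor\sqrt P\rfloor)$, gives
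\begin{equation}\label{NP}
N_P(j)\le m(P)+O_\eta\bigl(\sqrt n/j+\sqrt{n/P}\bigr).
\end{equation}

By Lemma~\ref{old}, the classes counted by $m(P)$ have $\pi\ge P/5$. In Lemma~\ref{fewnarrow} the sum equals $\sum_{j\le260\ell}(N_{P/2}(j)+N_P(j))$. So, for an absolute constant $C$,
\[
m(P)\le C\eta\bigl(m(P/2)+m(P)\bigr)+O_\eta\bigl(\sqrt{n/P}\bigr).
\]
Fix $\eta$ with $C\eta\le1/5$. Starting from $m(P)\le D$, induction gives $m(P)=O(n^{3/2}/P^2+\sqrt{n/P})$.

A class at scale $P$ has at most $\min(L(v),3P)$ squares. Summing~\eqref{NP} over $j\le3P$ gives $O(n^{3/2}/P+\sqrt{nP})$ squares at this scale. The scales from $\sqrt n/\tau$ to $\tau n$ therefore contribute $O(\sqrt\tau\,n)$.

Now consider the classes of length at least $\tau n/10$. By~\eqref{NP}, only $O_\tau(1)$ of them have lifetime above $D+\sqrt n$. The lifetimes of the others add up to $O_\tau(\sqrt n\log n)$. It is thus enough to rule out a class $v$ with $p\ge\tau n$ and $L(v)\ge n^{0.7}$.

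Choose $k<p-1\le k'$, both within $n^{0.6}$ of $p$, at which there is no slack and no small circuit of lifetime at most $D+\sqrt n$. A small circuit of order $k$ has length at least $k/2-D$. So there are $O_\tau(1)$ small circuits at these two orders, and $\chi_k=O_\tau(1)$.

Take $\Delta=\lceil2n^{0.6}\rceil$ and $\ell=\lceil n^{0.7}\rceil$. No circuit is expensive. The word attached to a link has two right extensions, and there are at most $\chi_k$ such words. So, for some choice of the labels, no object is unstable. By Lemma~\ref{split} and the proof of Proposition~\ref{cases}, we get $\spr(v)\le20\ell$. But Lemma~\ref{fewnarrow} bounds the number of such classes by $O_\tau(n^{-0.3})$, so there are none. \qed
\end{proof}

Call a class \emph{$\tau$-large} if $\tau\sqrt n\le p\le\sqrt n/\tau$ and $L(v)\ge\tau\sqrt n$. There are at most $D$ classes. So by Lemmas~\ref{cost} and~\ref{long}, the classes that are not $\tau$-large have $O(\sqrt\tau\,n)+o(n)$ squares.

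\begin{lemma}\label{first}
For all $\tau,\varepsilon>0$ there are constants $\ell,K,\eta$ such that, for large $n$, all but $\varepsilon\sqrt n$ of the $\tau$-large classes either are $1$-blocks or $2$-blocks of size $K$, or satisfy (c) with $\spr(v)\ge\eta p$.
\end{lemma}

\begin{proof}
Choose $\Delta$ and then $\ell$ so that Proposition~\ref{cases} has few exceptions. Lemma~\ref{repeat} deals with case (b). In case (a), Lemma~\ref{fewnarrow} leaves $O_\tau(\ell D/\pi_0)$ classes with $\pi\ge\pi_0$, and the others are $1$-blocks of size $\pi_0+O(\ell)$.

Consider case (c) with $\spr(v)<\eta p$. The run of Lemma~\ref{narrow} shares at least $0.9p$ letters with $g_1^\Z$, so $\pi\ge p/5$ by the theorem of Fine and Wilf. Lemma~\ref{fewnarrow} leaves $O_\tau(\eta D+1)$ such classes. \qed
\end{proof}

\begin{lemma}\label{four}
For fixed $\tau$ and $K$, only $o(\sqrt n)$ of the $\tau$-large classes are $4$-blocks of size $K$.
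\end{lemma}

\begin{proof}
We may assume that $4P\le p\le4.01P$. By primitivity, a $4$-block $v$ has three consecutive runs of which the first and the third have different lengths. Let $x_v$ consist of these runs and $5K$ more letters on each side. Every period of $x_v$ is at least $3P-O(K)$.

The word $x_v$ occurs in $O(K)$ of our $4$-blocks, and each $4$-block contains at most four such words. Keeping a proportion $1/O(K)$ of them, we may assume that $x_v$ occurs in no other one.

Let $3.1P\le k\le3.2P$, and let $f$ be a small circuit through $x_v$. It is not a $1$-block of bounded size. Suppose that it is a $2$-block of bounded size or satisfies (c) with bounded $\ell$. Then opposite points of the cyclic word $f$ have the same neighbourhoods, up to a bounded shift, except near one pair of opposite points. But the two inner junctions of $x_v$ are not opposite to each other, and each of them is opposite to a point deep inside a run. This is impossible.

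So, for any $\tau'$ and $\varepsilon$, the circuit $f$ has lifetime below $\tau'\sqrt n$ or is among the exceptions of Lemma~\ref{first} for $\tau'$ and $\varepsilon$. On average over $k$, the number of these circuits plus $\sigma_k$ is $O_\tau((\tau'+\varepsilon)\sqrt n)$. Our $4$-blocks are independent modulo all the other small circuits. Let $\tau'$ and $\varepsilon$ tend to $0$. \qed
\end{proof}

\begin{theorem}\label{structure}
Let $D=O(\sqrt n)$. For every $\varepsilon>0$ there are $K$ and $\tau>0$ such that, for large $n$, all but $\varepsilon n$ squares of $w$ belong to $1$-blocks and $2$-blocks of size $K$ and of length at least $\tau\sqrt n$.
\end{theorem}

\begin{proof}
Say that a family of classes is \emph{tame} if, for all $\tau,\varepsilon>0$, there is $K$ such that for large $n$ all but $\varepsilon\sqrt n$ of its $\tau$-large members are $1$-blocks or $2$-blocks of size $K$. It suffices to show that the family of all classes is tame. By Lemma~\ref{first} we need only consider case (c), with $\ell$ and $\eta$ fixed and $\spr(v)\ge\eta p$.

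Suppose first that $g_1$ and $g_2$ are $1$-blocks of bounded size with the same junction, or that $g_1=g_2$ is a $2$-block of bounded size. Their runs have length $P+O(1)$, where $P=p/2$ or $p/4$. Every factor of $v^\Z$ of length $\eta p/2$ occurs in $g_1^\Z$ or $g_2^\Z$. So $v$ consists of long runs joined by that junction.

The cuts of $x_1$ and $x_2$ are near two different junctions, because a cut deep inside a run is bordered. Every run has length at most $P+O(1)$. A run that does not touch both of these junctions has length $P+O(1)$. Since the lengths add up to $p+O(1)$, the class $v$ is a $2$-block or a $4$-block of bounded size, and Lemma~\ref{four} disposes of the latter.

This settles (c1). It also settles (c2), by Lemma~\ref{repeat} applied to $g$, since each $g$ accounts for boundedly many $v$. In case (c3) each $g$ also accounts for boundedly many $v$. So it is enough there that the classes $g$ form a tame family.

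Let $\mathcal F(\theta,\delta)$ be the family of classes $v$ such that $v^\Z$ has a factor of length at least $\theta p$ with a period at most $\delta$. We show that it is tame for all fixed $\theta>0$ and $\delta$. It has no large member if $\theta>1$. If $v\in\mathcal F(\theta,\delta)$ satisfies (c3), then the periodic factor survives in $g^\Z$ up to $O(1)$ letters, so $g\in\mathcal F(1.5\,\theta,\delta)$. By the preceding paragraph, the tameness of $\mathcal F(1.5\,\theta,\delta)$ implies that of $\mathcal F(\theta,\delta)$. The claim follows by descending induction on $\theta$.

Finally, a class satisfying (c3) with $\spr(v)\ge\eta p$ lies in $\mathcal F(\eta/2,\ell)$. \qed
\end{proof}

\section{Counting the squares of blocks}

Put $K=\lceil\log n\rceil$. Unless stated otherwise, blocks now have size $K$ and runs of length at least $n^{1/3}$. By Theorem~\ref{structure}, the $1$-blocks and $2$-blocks carry $n-o(n)$ squares. By Lemma~\ref{old}, their runs have length $O(\sqrt n)$.

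An \emph{occurrence} of a $1$-block $u$ is a run of $w$ that agrees with the run of $u^\Z$, together with $5K$ letters on each side. A \emph{triple} $xyx$ of a $2$-block class $\{x,y\}$ is a sequence of three consecutive runs of $w$ that are occurrences of $x$, $y$ and $x$. The $2$-block is \emph{full} if both $xyx$ and $yxy$ appear.

A square of a $1$-block contains an occurrence of it, unless it begins within $O(K)$ of a junction. With the same exception, a square of $\{x,y\}$ that begins in the run of $y$ contains the triple $xyx$. So, up to $O(K)+c(v)$ for each class $v$:
\begin{itemize}
\item a $1$-block has at most as many squares as its first occurrence has letters;
\item each triple accounts for at most as many squares as its last run has letters.
\end{itemize}
A run of $w$ is \emph{used} if it is the first occurrence of a $1$-block or ends the first appearance of a triple. No run is used twice. The runs of period at most $K$ and length at least $n^{1/3}$ have total length at most $n+o(n)$. Therefore the unused ones have total length $o(n)$, and $\sum(|u|-s(u))^+=o(n)$ over the $1$-blocks $u$ that occur.

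Fix $\tau>0$, and let $\varepsilon_n\to0$ slowly enough. A $1$-block $u$ with junction $t$ is \emph{regular} if
\begin{itemize}
\item $|u|\ge\tau\sqrt n/2$ and $s(u)\ge|u|-\varepsilon_n\sqrt n$;
\item every run of $w$ which has the length of the run of $u$, and agrees with $t$ on $5K$ letters beyond one of its ends, is a used occurrence of $u$.
\end{itemize}
A run of period at most $K$ and length at least $2\tau\sqrt n/3$ is \emph{bad} if it is unused or is the first occurrence of a block that is not regular. There are $o(\sqrt n)$ bad runs. The occurrences of a regular block $y$ form a single sequence of consecutive runs
\begin{equation}\label{pattern}
y\,a_1\,y\,a_2\cdots a_m\,y,
\end{equation}
with distinct $1$-blocks $a_i\neq y$.

\begin{lemma}\label{retain}
Apart from $O(\tau n)+o(n)$ squares, we may retain only the regular $1$-blocks and a set of $2$-blocks with the following properties. Each retained $2$-block has a regular member, its \emph{key}, and the keys are distinct. If a retained $2$-block $\{x,y\}$ with key $y$ is full, then $x$ is regular too, and $w$ contains $xyxy$ with the first occurrence of $y$ and the last occurrence of $x$.
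\end{lemma}

\begin{proof}
Discard the $2$-blocks with no triple and those with a member shorter than $\tau\sqrt n$. For the others, consider the middle run of the earliest triple $xyx$. It determines the $2$-block. It does not end a triple $yxy$, so it is unused or is the first occurrence of $y$. Discard the $2$-block if this run is bad, and otherwise take $y$ as its key.

If the $2$-block is full, \eqref{pattern} shows that this triple continues as $xyxy$. The next occurrence of $x$, if there is one, is unused, because it could only end a second appearance of $xyx$. If $x$ is not regular, charge the $2$-block to that occurrence, or to the first occurrence of $x$ if there is none. Each bad run is charged at most twice, so these $2$-blocks can be discarded. \qed
\end{proof}

We consider the junctions $t$ that have a regular block. For each, write $d_t$ and $\kappa_t$ for its parameters and $\xi_t$ for its longest regular block, of length $M_t$. Let $F_t$ be the number of its retained full $2$-blocks, and $G_t$ the number of its other retained $2$-blocks.

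\begin{lemma}\label{overhead}
Let $E$ be the number of classes longer than $n^{1/4}$ that are $1$-blocks of size $4K$. Then
\[
\sum_t\Bigl(\frac{M_t-2n^{1/3}}{d_t}+(d_t-2-\kappa_t)F_t\Bigr)\le E+\sum_k\sigma_k .
\]
\end{lemma}

\begin{proof}
Let $v=\{a,b\}$ be a retained full $2$-block, with runs of lengths $\rho_a<\rho_b$, and drop the index $t$. Let $X_v$ be the factor of $v^\Z$ made of the last $\rho_b-d+1$ letters of the longer run, the junction, the shorter run and one more letter. Its length is $p-d+\kappa+2$.

We claim that $X_v$ occurs in no class $f$ with $|f|<p$. In $f^\Z$, the word $X_v$ shows two runs of different lengths, so $|f|\ge p-O(K)$. The second run, with its neighbourhood, is therefore a factor of $w$. Since $a$ is regular, this run is followed by the junction $t$ and a third run. The translate of the first run by $|f|$ starts less than $d$ letters after the start of the third run, so it is the third run. Thus the first run has the junction $t$ at both ends, and its length is at least $\rho_b$. This gives $|f|\ge p$ and proves the claim.

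Let $I_v$ be the set of the $d-2-\kappa$ orders $k$ with $|X_v|\le k+1<p$. A $1$-block $f$ counted by $E$, whose run has period $d_f$, is called \emph{recent} at the orders $k$ with $|f|\le k+1<|f|+d_f$.

Fix $k\ge n^{1/3}$ and $d\ge1$. Consider the cycles $v$ with $k\in I_v$, and the cycles $\xi_t$ with $d_t\le d$ and $k\le M_t-3K$. We show that they are independent modulo all the small circuits other than the recent ones with $d_f\le d$.

Take a relation. The word $X_v$ lies on no small circuit and no $\xi_t$. It lies on another $2$-block only if that block is $\{a,b'\}$ with $b'$ longer than $b$. Applying $\langle X_v,\cdot\rangle$ for the longest $v$ in the relation shows that no $v$ appears.

Let $f$ be the longest small circuit in the relation, and let $x$ be an unbordered conjugate of $f$. Every edge of $f$ that contains $x$ must lie on some $\xi_t$, so it is a factor of the junction $t$.

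If $|f|\le n^{1/4}$, the theorem of Fine and Wilf shows that $f$ is the root of the runs of $t$, so $|f|\le K$. The edge with the junction $t$ in its middle then lies only on $\xi_t$. Hence the relation is trivial, as it is if no small circuit appears.

Suppose that $|f|>n^{1/4}$. As $x$ is unbordered, it does not contain $2d_t$ letters of each of the two runs of $t$. By symmetry we may assume that all but its last $3K$ letters lie in one run. So $f$ is a $1$-block with $d_f=d_t$, and it is not recent. Hence some edge of $f$ contains $x$ and the $d_t$ letters before it. Again because $x$ is unbordered, the run covers neither all these letters nor all of $x$. So this edge contains a long run with both of its neighbouring letters, and is a factor of no junction of size $K$. This is a contradiction.

Thus the number of cycles considered is at most $\sigma_k$ plus the number of recent circuits with $d_f\le d$. Multiply by $1/d-1/(d+1)$, and sum over $d$ and $k$. \qed
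\end{proof}

In particular $\sum_t1/d_t=O(1/\tau)$, and there are $O(K/\tau)$ junctions. Put $e_d=0$ if $d=1$, and $e_d=d/2$ if $d\ge2$.

\begin{lemma}\label{extra}
With $u$ ranging over the regular blocks,
\[
\sum_t(d_t-2-\kappa_t)F_t+\sum_u(c(u)-1)\ge\sum_te_{d_t}F_t-o(\sqrt n).
\]
\end{lemma}

\begin{proof}
If $\kappa<0$, then $d-2-\kappa\ge d-1\ge e_d$. So consider a junction with $\kappa\ge0$, and drop the index $t$.

If $a$ is the shorter member of a $2$-block class, then that class contains all the factors of $a^\Z$ of length $2|a|+\kappa+1$. Hence $c(a)-1\ge\kappa+1$.

By Lemma~\ref{retain}, a regular block is in at most two retained full $2$-blocks. Call it a \emph{valley} if it is the shorter member of two, and let $V\le F/2$ be the number of valleys. Call a regular block a \emph{peak} if every run next to one of its occurrences is shorter than its own run by at least $d$. A peak is not the shorter member of a full $2$-block.

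We first show that there are almost as many peaks as valleys. The occurrences of a valley $a$ end with $abab$, where $b$ is longer than $a$. From this last $b$, read consecutive runs to the right. Stop at the first one that is an occurrence of a valley or is not an occurrence of a regular block.

Suppose that the stopping run is of the second kind and has length at least $2\tau\sqrt n/3$. It cannot end a triple, as the same block would have been met two runs earlier. So it is bad, and this happens $o(\sqrt n)$ times in all. In every other case, \eqref{pattern} shows that the longest block read is a peak. Distinct valleys give distinct peaks.

Now let $y$ be a peak of length $q\le M-3\varepsilon_n\sqrt n$. This excludes $o(\sqrt n)$ peaks over all junctions. Let the runs of $y^\Z$ be $[jq,jq+q+\kappa)$ for $j\in\Z$. Since $\xi$ is regular, one of its squares contains the junction with $q+\kappa$ letters of each run. So the squares of $y$ that begin at $0,\dots,\kappa$ occur in $w$.

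A square beginning at $-1$ or at $\kappa+1$ would contain a complete run of $y$ next to a run of length at least $q-1$. This is impossible for a peak, because $q-1>q+\kappa-d$. As $s(y)>\kappa+1$, Lemma~\ref{cost} gives $c(y)\ge2$.

Up to the exceptions, this junction therefore contributes at least
\[
(d-2-\kappa)F+(\kappa+1)(F-V)+V\ge(d-1-\kappa/2)F\ge dF/2. \tag*{\qed}
\]
\end{proof}

The matching construction uses the words $u_i=a^ib$. For $2\le h<M$, put
\[
w_{h,M}=u_1u_2\cdots u_h\;\prod_{i=h}^{M-1}(u_{i+1}u_iu_{i+1})\;a^M .
\]

\begin{lemma}\label{lower}
The word $w_{h,M}$ has length $\frac32M^2-h^2+O(M)$, and
\[
|w_{h,M}|-S(w_{h,M})\le\lceil5M/2\rceil-h+1 .
\]
\end{lemma}

\begin{proof}
The length is $\sum_{i=1}^h(i+1)+\sum_{i=h}^{M-1}(3i+5)+M$. The following factors supply distinct squares.
\begin{itemize}
\item $a^M$ contains $\lfloor M/2\rfloor$ squares.
\item For $2\le i<h$ and for $i=M$, the factor $a^{i-1}ba^iba^i$ contains $i$ squares of period $i+1$.
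\item For $h\le i<M$, the factor $a^iba^iba^i$ contains $i+1$ squares of period $i+1$.
\item For $h\le i<M$, the factor $a^{i-1}b(u_iu_{i+1})^2a^i$ contains $2i+1$ squares of period $2i+3$.
\end{itemize}
Subtracting their number from the length gives the bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
\emph{Lower bound.} Put $h=\lfloor3M/5\rfloor$, and take the least $M$ with $|w_{h,M}|\ge n$. Then $n=\frac{57}{50}M^2+O(M)$, and the bound of Lemma~\ref{lower} is $\frac{19}{10}M+O(1)=\sqrt{19n/6}+O(1)$. Delete $j=O(M)$ initial letters to obtain a word of length $n$. They meet $O(\sqrt M)$ of the words $u_i$, so at most $j+O(\sqrt M)$ of the listed squares are lost. The resulting binary word has at least $n-\sqrt{19n/6}-O(n^{1/4})$ squares.

\smallskip\noindent\emph{Upper bound.} We may assume that $D\le2\sqrt n$. Group the junctions according to the root $z$ of their runs. For a root $z$ of length $d$, let $M$ be the largest $M_t$ in its group, and put
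\[
D_z=\frac M2+\sum_{t}\Bigl(\frac{M_t}d+G_t+(1+e_d)F_t\Bigr).
\]
The class $z$ has cost at least $M/2-O(K)$, and each retained $2$-block has cost at least $1$. Together with~\eqref{account} and Lemmas~\ref{overhead} and~\ref{extra}, this gives
\[
\sum_zD_z\le D+o(\sqrt n).
\]

Let $S_z$ be the number of retained squares in the group of $z$. For a junction $t$, the lengths $P$ of the regular blocks lie in one residue class modulo $d$ and are at most $M_t$. Each such block has at most $P$ squares. It is the key of at most one $2$-block, which has at most $2P$ squares if it is full and $P$ otherwise. These bounds hold up to errors whose sum is $o(n)$.

Hence, for $0\le\lambda=O(\sqrt n)$ and up to errors whose sum over $z$ is $o(n)$,
\[
S_z\le\lambda\Bigl(D_z-\frac M2\Bigr)+\frac1d\sum_t\Phi(M_t),
\]
where
\[
\Phi(m)=\int_0^m\Bigl(P-\lambda+\max\bigl\{0,\;P-\lambda,\;2P-(1+e_d)\lambda\bigr\}\Bigr)\,dP .
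\]
We choose $\lambda$ as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
d & \;\lambda/M\; & \Phi(M)/M^2 & \;(\Phi(M)/d-\lambda M/2)/M^2\; & \;-\tfrac{19}{24}\lambda^2/M^2\;\\
\hline
1 & 6/5 & -0.54 & -1.14 & -1.14\\
2 & 3/4 & -0.1875 & -0.46875 & -0.445\ldots\\
\;\ge3\; & 5/8 & <-0.05 & <-0.3125 & -0.309\ldots\\
\hline
\end{array}
\]
The function $\Phi$ is convex, with $\Phi(0)=0$ and $\Phi(M)<0$. So every term $\Phi(M_t)$ is nonpositive, and one of them is $\Phi(M)$. By the table, and up to the same errors,
\[
S_z\le\lambda D_z-\frac{19}{24}\lambda^2\le\frac6{19}D_z^2 .
\]
Summing over $z$, we obtain
\[
n-D\le\frac6{19}D^2+O(\tau n)+o(n).
\]
Letting $\tau\to0$ gives $D\ge(\sqrt{19/6}-o(1))\sqrt n$. \qed
\end{proof}

\begin{example}
The word $w_{3,5}=u_1u_2u_3\,u_4u_3u_4\,u_5u_4u_5\,a^5$ has length $45$. Its classes are listed below.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
\text{class} & \;a\; & \;b\; & \;u_1\; & \;u_2\; & \;u_3\; & \;u_4\; & \;u_5\; & u_3u_4 & u_4u_5\\
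\hline
\text{squares} & 2&0&0&2&4&5&5&7&9\\
\hline
\text{cost} & 3&1&1&1&1&1&1&1&1\\
\hline
\end{array}
\]
There are $34$ squares and the costs add up to $11$, so every slack is zero. For comparison, $\sqrt{19\cdot45/6}\approx11.9$.
\end{example}

\begin{thebibliography}{99}

\bibitem{runs} Bannai, H., I, T., Inenaga, S., Nakashima, Y., Takeda, M., Tsuruta, K.: The ``runs'' theorem. SIAM J. Comput. 46, 1501--1514 (2017)

\bibitem{BL} Brlek, S., Li, S.: On the number of squares in a finite word. Combinatorial Theory 5(1), \#3 (2025)

\bibitem{BL2} Brlek, S., Li, S.: On the number of distinct squares in finite sequences: some old and new results. In: WORDS 2023. LNCS, vol. 13899. Springer (2023)

\bibitem{Broder} Broder, A.Z.: On the resemblance and containment of documents. In: Compression and Complexity of Sequences, pp. 21--29. IEEE (1997)

\bibitem{DFT} Deza, A., Franek, F., Thierry, A.: How many double squares can a string contain? Discrete Appl. Math. 180, 52--69 (2015)

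\bibitem{FS} Fraenkel, A.S., Simpson, J.: How many squares can a string contain? J. Combin. Theory Ser. A 82, 112--120 (1998)

\bibitem{Hamai} Hamai, R.: An asymptotically tight bound on the number of distinct squares in circular words. arXiv:2609.32084 (2026)

\bibitem{Ilie} Ilie, L.: A note on the number of squares in a word. Theoret. Comput. Sci. 380, 373--376 (2007)

\bibitem{JMS} Jonoska, N., Manea, F., Seki, S.: A stronger square conjecture on binary words. In: SOFSEM 2014. LNCS, vol. 8327. Springer (2014)

\bibitem{LPR} Li, S., Pachocki, J., Radoszewski, J.: A note on the maximum number of $k$-powers in a finite word. Electron. J. Combin. 31(3) (2024)

\bibitem{Lothaire} Lothaire, M.: Combinatorics on Words. Cambridge University Press (1997)

\bibitem{MH} Morse, M., Hedlund, G.A.: Symbolic dynamics. Amer. J. Math. 60, 815--866 (1938)

\bibitem{Pirillo} Pirillo, G.: A new characteristic property of the palindrome prefixes of a standard Sturmian word. S\'em. Lothar. Combin. 43 (1999)

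\bibitem{TGI} Tomita, E., Guo, P., I, T.: Tighter upper bounds on distinct $k$-powers via left Lyndon trees. arXiv:2602.12711 (2026)

\end{thebibliography}

\end{document}
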